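\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\ser}[1]{[\![#1]\!]}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{rank}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title{Composite Functions in Quasianalytic Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\section*{Abstract}
Given a quasianalytic class $\Qc$ and a proper mapping $\phi$ of class $\Qc$, we study the functions $G\circ\phi$, with $G$ smooth, without assuming that $\phi$ is generically a submersion. When the generic rank of $\phi$ agrees at every point with the dimension of its formal image, we prove that: i) $\phi$ satisfies a uniform Chevalley estimate; ii) every smooth function which is formally composite with $\phi$ has the form $G\circ\phi$. This extends the composite function theorem of Bierstone and Milman from real analytic to quasianalytic mappings. We deduce the composite function property for all closed semi-quasianalytic sets, and for all closed sub-quasianalytic subsets of $\R^n$ with $n\leq4$. The bound on $n$ is sharp.
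\end{small}

\section{Introduction}

Given a quasianalytic class\footnote{The terminology is recalled in Section~\ref{sec:2}.} $\Qc$, an open subset $U$ of $\R^n$, and a proper mapping $\phi\colon M\to U$ of class $\Qc$, one would like to recognize the functions $G\circ\phi$, $G\in C^\infty(U)$, from their Taylor series. We say that $f$ is \emph{formally composite with $\phi$ to order $\ell$} if, for every $b\in U$, there is a polynomial $P$ such that $f-P\circ\phi$ and its derivatives of order $\leq\ell$ vanish on $\phi^{-1}(b)$. We say that $f$ is \emph{formally composite} if this holds for every $\ell$.

At every $a\in M$, the Taylor series of $\phi-\phi(a)$ induces a homomorphism $\phi_a^*\colon\R\ser{y}\to\R\ser{x}$. The ideal of formal relations at $b\in U$ is
\[
I_b:=\bigcap_{a\in\phi^{-1}(b)}\ker\phi_a^*.
\]
Writing $\mf$ for the maximal ideals, we consider the following property of $\phi$ (`uniform Chevalley estimate'):
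\begin{itemize}
\item[$(Ch)$] for every compact $L\subseteq U$ and every $k$ there is $\ell$ such that, if $b\in L$ and $\phi_a^*G\in\mf^{\ell+1}$ for every $a\in\phi^{-1}(b)$, then $G\in I_b+\mf^{k+1}$.
\end{itemize}
We also consider two properties of a closed subset $X$ of $U$:
\begin{itemize}
\item[$(E)$] a function on $X$ which extends to an element of $C^k(U)$ for every $k$ extends to an element of $C^\infty(U)$;
\item[$(C)$] if $\psi$ is a proper mapping of class $\Qc$ into $U$ with image $X$, then every smooth function which is formally composite with $\psi$ belongs to $\psi^*C^\infty(U)$. In particular, $\psi^*C^\infty(U)$ is closed.
\end{itemize}

For the real analytic class these properties are well understood. Glaeser~\cite{Glaeser} solved the problem for generic submersions. Bierstone and Milman~\cite{BM82} proved $(C)$ for Nash subanalytic sets. By a theorem of Gabrielov~\cite{Gabrielov}, these are locally the images of the proper mappings which are \emph{regular} at every point $a$, in the sense that the generic rank of $\phi$ near $a$ equals $\dim\R\ser{y}/\ker\phi_a^*$. Some hypothesis is needed, since Paw\l ucki~\cite{Pawlucki} found a three-dimensional subanalytic subset of $\R^5$ for which $(C)$ fails. For subanalytic sets, the three properties are equivalent~\cite{BMP,BM98}.

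Much less is known for other quasianalytic classes. Nowak~\cite{Nowak} extended Glaeser's theorem and the results of finite order of~\cite{BMP}; the regularity of $G$ in the generically submersive case is studied in~\cite{BBC}. Biborski~\cite{Biborski} carried over equivalences of~\cite{BM98}, and Bierstone and Milman~\cite{BM17} extended Malgrange's theorem on linear systems. To our knowledge, the theorem of~\cite{BM82} has remained open in this setting, even when $X$ is the zero set of one function of class $\Qc$. Its proof relies on convergent relations and on coherence. In a quasianalytic class, however, Weierstrass division fails~\cite{Childress}, the local rings need not be Noetherian~\cite{BK}, and even a sub-quasianalytic curve need not be semi-quasianalytic~\cite{Nowak2}.

In this paper we settle the problem, under a hypothesis slightly weaker than regularity:
\begin{itemize}
\item[$(R)$] for all but countably many $b\in U$, and for every $a\in\phi^{-1}(b)$, either $\phi$ is regular at $a$ or $\phi_a^*$ is one-to-one.
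\end{itemize}
We prove that $(R)$ implies $(Ch)$, and that $\phi(M)$ then satisfies $(E)$ and $(C)$ (Theorems~\ref{teo:Ch} and~\ref{teo:main}). No relation of class $\Qc$ among the components of $\phi$ is assumed to exist.

We work with power series whose coefficients are functions on a cell, and control their denominators by means of the rank theorem for Eisenstein series of Belotto da Silva, Curmi and Rond~\cite{BCR}. This use of Eisenstein series comes from their proof of Paw\l ucki's theorem on the Nash points of a subanalytic set. It requires a factorial ring of coefficients, and our rings of functions are not known to be factorial. The new step is to attach a principal ideal domain to any sequence of points along which $(Ch)$ would fail, and to apply the rank theorem over that ring.

The paper is organized as follows. Section~\ref{sec:2} collects the notation and the known results we need. In Section~\ref{sec:3} we deal with Eisenstein series and construct the ring just mentioned. Section~\ref{sec:4} contains the proof of property $(Ch)$, from which we derive $(E)$ and $(C)$ in Section~\ref{sec:5}. In Sections~\ref{sec:6} and~\ref{sec:7} we apply these results to semi-quasianalytic sets and to sets of small dimension or codimension.

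\section{Preliminaries}\label{sec:2}

In this section we fix our conventions on quasianalytic classes and on formal relations. We then state two theorems on functions of finite smoothness.

\subsection{Quasianalytic Classes}

As in~\cite{BM04}, a quasianalytic class assigns to every open subset $U$ of every $\R^n$ a subalgebra $\Qc(U)$ of $C^\infty(U)$ containing the polynomials. It is stable under composition, differentiation, division by a coordinate and inversion of local diffeomorphisms, and a function of class $\Qc$ which is flat at a point vanishes near that point. The main examples are the quasianalytic Denjoy--Carleman classes which are stable under differentiation, and the smooth functions which are locally definable in a polynomially bounded o-minimal structure.

The word `definable' will refer to the structure generated by the restrictions to closed cubes of the functions of class $\Qc$. This structure is o-minimal and polynomially bounded, and admits $C^\infty$ cell decomposition~\cite{RSW}. The locally definable smooth functions form a quasianalytic class which contains $\Qc$ and generates the same structure. We may therefore assume that it is $\Qc$ itself. Manifolds are second countable, and their components may have different dimensions.

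We shall use the following facts (see also the introduction of~\cite{BCM}).
\begin{itemize}
\item[(Q1)] A function of class $\Qc$ on a connected manifold which is flat at one point vanishes identically~\cite{Miller}.
\item[(Q2)] If $u,v$ are continuous definable functions on a compact set and $v^{-1}(0)\subseteq u^{-1}(0)$, then $|u|\leq C|v|^\kappa$ for some $C,\kappa>0$~\cite{vdDM}.
\item[(Q3)] On a compact set, every decreasing sequence of zero sets of functions of class $\Qc$ is stationary~\cite{BM04}.
\item[(Q4)] The closure of a bounded definable smooth submanifold of dimension $d$ is the image of a compact manifold of dimension $d$ under a mapping of class $\Qc$ with generic rank $d$ on every component.
\end{itemize}
The last assertion follows from the uniformization theorem~\cite{BM04,BCM}, by discarding the components on which the generic rank is less than $d$.

\begin{deff}
A subset $X$ of $U$ is \emph{sub-quasianalytic} if its intersection with every closed ball contained in $U$ is definable. It is \emph{semi-quasianalytic} if, near every point of $U$, it is a finite union of sets defined by finitely many equations and strict inequalities of class $\Qc$.
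\end{deff}

\subsection{Formal Relations}

Let $F$ be a field of characteristic $0$, and put $y=(y_1,\dots,y_n)$. We denote by $\pi_k$ the truncation of power series at degree $k$. Every $\Psi\in F\ser{x}^n$ without constant term defines a homomorphism $\Psi^*\colon F\ser{y}\to F\ser{x}$. We denote by $r(\Psi)$ the rank of the Jacobian matrix of $\Psi$, and set $\widehat r(\Psi):=\dim F\ser{y}/\ker\Psi^*$. As is well known, $r(\Psi)\leq\widehat r(\Psi)$. We call $\Psi$ \emph{regular} if equality holds. By (Q1), this agrees with the definition given in the Introduction.

For a family $(\Psi_i)$ of such series, define
\[
N^\ell:=\bigcap_i(\Psi_i^*)^{-1}(\mf^{\ell+1}),\qquad N:=\bigcap_i\ker\Psi_i^*,\qquad h(k,\ell):=\dim_F\pi_kN^\ell,\qquad h(k):=\dim_F\pi_kN.
\]
The function $h(\,\cdot\,)$ determines the Hilbert--Samuel function of $F\ser{y}/N$. Hence, it determines the dimension of this ring, and also whether $N=0$. The first assertion below is Chevalley's lemma.

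\begin{lem}\label{lem:jets}
The following hold:
\begin{enumerate}
\item for every $k$, we have $\pi_kN^\ell=\pi_kN$ if $\ell$ is sufficiently large;
\item if the family is finite and $\ell\geq k$, then $h(k,\ell)=\binom{n+k}{k}-\rk A+\rk A'$, where $A,A'$ are matrices whose entries are universal integer polynomials in the coefficients of the $\Psi_i$;
\item if the family is finite, then $h(k,\ell)$ (for $\ell\geq k$) and $h(k)$ do not change when $F$ is replaced by an extension. The same is true of $r(\Psi_i)$ and $\widehat r(\Psi_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
The finite-dimensional spaces $\pi_kN^\ell$ decrease with $\ell$, so that they stabilize at some $W_k$, and $\pi_kW_{k+1}=W_k$. Every element of $W_k$ is therefore the truncation of a series $G$ such that $\pi_\ell G\in W_\ell\subseteq\pi_\ell N^\ell$ for every $\ell$. Since $\mf^{\ell+1}\subseteq N^\ell$, we get $G\in N$, whence~1.

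Let $A$ represent the mapping $G\mapsto(\pi_\ell\Psi_i^*G)_i$ on the polynomials of degree $\leq\ell$, and let $A'$ represent its restriction to $\ker\pi_k$. Then $h(k,\ell)=\dim\ker A-\dim\ker A'$, whence~2. Assertion~3 follows from~1 and~2.
\end{proof}

\subsection{Functions of Finite Smoothness}

The next result was proved in~\cite[Theorem 1.2]{BMP} for analytic mappings, and in~\cite{Nowak} for polynomially bounded o-minimal structures with $C^\infty$ cell decomposition.\footnote{There the mapping is definable and semiproper. To reduce to this case, cover $\phi^{-1}(\overline B)$ by finitely many open coordinate cubes and take the disjoint union of their intersections with $\phi^{-1}(B)$.} It involves no regularity assumption.

\begin{teo}[\cite{BMP,Nowak}]\label{teo:finite}
Let $\phi\colon M\to U$ be a proper mapping of class $\Qc$, and let $B$ be an open ball with $\overline B\subseteq U$. For every $k$ there is $\ell\geq k$ such that every $f\in C^\ell(\phi^{-1}(B))$ which is formally composite with $\phi$ to order $\ell$ equals $G\circ\phi$ for some $G\in C^k(B)$.
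\end{teo}

Norms on $M$ are computed in a fixed finite family of coordinate cubes which covers the relevant compact set.

\begin{cor}\label{cor:bound}
Let $L$ be a closed ball contained in $U$. For every $k$ there are $\ell$, $C$ and a compact $L'\subseteq U$ with the following property. If $f\in C^\ell(M)$ is supported in $\phi^{-1}(L)$ and formally composite to order $\ell$, then $f=G\circ\phi$ for some $G\in C^k(U)$ supported in $L'$ such that $\|G\|_{C^k}\leq C\|f\|_{C^\ell}$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{teo:finite} to a slightly larger ball, and multiply $G$ by a fixed cut-off function. For every $b$, the $\ell$-jets along $\phi^{-1}(b)$ of the functions $P\circ\phi$ form a finite-dimensional space. Hence, the functions $f$ under consideration form a Banach space. The mapping which sends $f$ to the class of $G$ modulo the functions vanishing on $\phi(M)$ has a closed graph, and the estimate follows.
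\end{proof}

\begin{teo}[Whitney, cf.~{\cite[Chapter II]{Malgrange}}]\label{teo:Whitney}
Let $J$ be a closed ideal of $C^k(B)$. If, for every $b\in B$, the $k$-jet at $b$ of $H\in C^k(B)$ is the $k$-jet of an element of $J$, then $H\in J$.
\end{teo}

\section{Eisenstein Series}\label{sec:3}

A formal relation over a field of fractions can be specialized only if its coefficients have a common denominator, up to powers. In this section we show that, for regular series over a principal ideal domain, there are enough relations of this kind. We then construct the domains to which this fact will be applied.

\begin{deff}
Let $\Oc$ be a factorial ring containing $\R$, let $K$ be its field of fractions, and let $\overline K$ be an algebraic closure of $K$. Write $\Oc_\delta:=\Oc[1/\delta]$. The ring of \emph{Eisenstein series} over $\Oc$ is
\[
\Ec_n:=\bigcup_{c\in\overline K}\ \bigcup_{\delta\in\Oc\setminus\{0\}}\Oc_\delta\ser{y}[c]\subseteq\overline K\ser{y}.
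\]
\end{deff}

\begin{teo}[\cite{BCR}]\label{teo:rank}
The following hold:
\begin{enumerate}
\item the rings $\Ec_n$ form a Weierstrass system over $\overline K$. In particular (cf.~\cite{DL}), $\Ec_n$ is a Noetherian local ring with completion $\overline K\ser{y}$, and it has the Artin approximation property;
\item if $\Psi\in(\Ec_m)^n$ has no constant term and is regular, then $\dim\Ec_n/(\Ec_n\cap\ker\Psi^*)=r(\Psi)$.
\end{enumerate}
\end{teo}

\begin{prop}\label{prop:Eis}
Take $\Psi_1,\dots,\Psi_s\in\Oc\ser{x}^n$ without constant terms. Assume that, for every $i$, either $\Psi_i$ is regular over $K$ or $\Psi_i^*$ is one-to-one on $K\ser{y}$. Define $N$ and $h$ for this family over $K$. Then, for every $k$, there are a non-zero $\delta\in\Oc$ and $G_1,\dots,G_{h(k)}\in N\cap\Oc_\delta\ser{y}$ whose truncations $\pi_kG_\nu$ are linearly independent over $K$.
\end{prop}

\begin{proof}
{\bf1.} By Lemma~\ref{lem:jets}, the assumptions also hold over $\overline K$. Let $P_i$ be the kernel of $\Psi_i^*$ in $\overline K\ser{y}$, and define $\pf_i:=P_i\cap\Ec_n$. We claim that $P_i=\pf_i\overline K\ser{y}$. This is clear if $P_i=0$, so assume that $\Psi_i$ is regular.

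The ideal $\pf_i\overline K\ser{y}$ is prime. Indeed, if two series outside it had their product in it, Artin approximation and Krull's intersection theorem would give two elements of $\Ec_n\setminus\pf_i$ with product in $\pf_i$. This prime is contained in $P_i$, and by Theorem~\ref{teo:rank} both have dimension $r(\Psi_i)$. The claim follows.

{\bf2.} Since $\overline K\ser{y}$ is flat over $\Ec_n$, the ideal $\bigcap_iP_i$ is generated by $\pf:=\bigcap_i\pf_i$. Therefore, $\pi_k\pf=\pi_k\bigl(\bigcap_iP_i\bigr)$, and this space has dimension $h(k)$ over $\overline K$.

Take $G\in\pf\cap\Oc_\delta\ser{y}[c]$, and let $d$ be the degree of $c$ over $K$. After enlarging $\delta$, we may assume that the minimal polynomial of $c$ has coefficients in $\Oc_\delta$. Then $G=\sum_{e<d}c^eG^{(e)}$, with $G^{(e)}\in\Oc_\delta\ser{y}$. Now, $\Psi_i^*G^{(e)}\in K\ser{x}$, and $1,c,\dots,c^{d-1}$ are linearly independent over $K$. Hence, $G^{(e)}\in N$ for every $e$. Thus the truncations of the elements of $N\cap\bigcup_\delta\Oc_\delta\ser{y}$ span $\pi_k\pf$. It only remains to extract a basis and to multiply the corresponding $\delta$.
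\end{proof}

The proof of the next lemma is a variant of the classical argument for Kronecker function rings.

\begin{lem}\label{lem:PID}
Let $K$ be a field containing $\R$, and let $(v_j)_{j\in\N}$ be valuations $K^*\to\Z$ which vanish on $\R^*$. Assume that, for every $f\in K^*$, we have $v_j(f)=0$ for all but finitely many $j$. Then
\[
\Oc:=\{f\in K: v_j(f)\geq0\text{ for every }j\}
\]
is a principal ideal domain.
\end{lem}

\begin{proof}
Let $J$ be a non-zero ideal of $\Oc$, and choose a non-zero $f\in J$ which minimizes the natural number $\sum_jv_j(f)$. Take a non-zero $g\in J$. For every $j$, there is at most one $t\in\R$ such that $v_j(f+tg)>\min(v_j(f),v_j(g))$. Since $\R$ is uncountable, some $t$ satisfies $v_j(f+tg)=\min(v_j(f),v_j(g))$ for every $j$. The minimality of $f$ then forces $v_j(g)\geq v_j(f)$ for every $j$, that is, $g\in f\Oc$.
\end{proof}

\section{Property $(Ch)$}\label{sec:4}

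This section contains the core of the paper. Throughout, $\phi\colon M\to U$ is a proper mapping of class $\Qc$. We first show that, over a suitable cell, finitely many sections of $\phi$ detect all the formal relations.

Fix a closed ball $L\subseteq U$, and cover $\phi^{-1}(L)$ by finitely many compact coordinate cubes. Adding variables on which $\phi$ does not depend affects neither $(R)$ nor $(Ch)$. We may thus regard these cubes as disjoint cubes in one space $\R^m$. We denote by $\Delta$ their union, so that $\phi$ and its derivatives are definable on $\Delta$.

\begin{lem}\label{lem:sections}
Every definable subset $Z$ of $L\cap\phi(M)$ is a finite union of $C^\infty$ cells $T$ with the following property. There are smooth definable mappings $a_1,\dots,a_s\colon T\to\Delta$ such that, for every $b\in T$,
\[
\phi(a_i(b))=b\quad(i=1,\dots,s)\qquad\text{and}\qquad I_b=\bigcap_{i=1}^s\ker\phi^*_{a_i(b)}.
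\]
\end{lem}

\begin{proof}
Take a $C^\infty$ cell decomposition of $\R^n\times\R^m$ compatible with $\Gamma:=\{(\phi(x),x):x\in\Delta,\ \phi(x)\in Z\}$. Let $T\subseteq Z$ be a cell of the induced decomposition of $\R^n$, and let $C_1,\dots,C_s$ be the cells of $\Gamma$ over $T$. Each $C_i$ is obtained from $T$ by taking successive graphs and bounded bands. Choosing the midpoints of the bands, we get a smooth definable section $a_i$.

Fix $b\in T$. The fibres $C_{i,b}$ are $C^\infty$ cells which cover $\Delta\cap\phi^{-1}(b)$. It will therefore suffice to prove that every $G\in\ker\phi^*_{a_i(b)}$ belongs to $\ker\phi_a^*$ for all $a\in C_{i,b}$. Define $f_p:=(\pi_pG)(\phi-b)$, and fix a multi-index $\alpha$. For $p\geq|\alpha|$ and $a\in C_{i,b}$, the number $\partial^\alpha f_p(a)/\alpha!$ is the coefficient of $x^\alpha$ in $\phi_a^*G$. Hence, the restriction of $\partial^\alpha f_p$ to $C_{i,b}$ does not depend on $p\geq|\alpha|$. Since the $p$-jet of $f_p$ at $a_i(b)$ vanishes for every $p$, this restriction is flat at $a_i(b)$. By (Q1), it vanishes identically.
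\end{proof}

\begin{teo}\label{teo:Ch}
If $\phi$ satisfies property $(R)$, then it satisfies property $(Ch)$.
\end{teo}

\begin{proof}
{\bf1.} Assume that $(Ch)$ fails for some $k$ on some closed ball $L$. By Lemma~\ref{lem:jets}, at each single point some $\ell$ works. Hence, there are distinct points $b_j\in L\cap\phi(M)$ and integers $\ell_j\to\infty$ such that the implication in $(Ch)$ fails at $b_j$ for $\ell=\ell_j$.

Among the definable subsets of $L\cap\phi(M)$ which contain infinitely many $b_j$, choose one of least dimension, and apply Lemma~\ref{lem:sections} to it. After passing to a subsequence, all the $b_j$ lie in one cell $T$, with sections $a_1,\dots,a_s$. Then $\dim T\geq1$, and every definable subset of $T$ of smaller dimension contains only finitely many $b_j$.

Let $D$ be the ring of smooth definable functions on $T$. By (Q1), $D$ is an integral domain, and the zero set of a non-zero element of $D$ is nowhere dense. Such a set has smaller dimension than $T$, so that
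\begin{equation}\label{eq:generic}
\text{a non-zero element of $D$ vanishes at only finitely many $b_j$.}
\end{equation}
Let $K$ be the field of fractions of $D$. For $i=1,\dots,s$, define
\[
\Psi_i:=\sum_{|\alpha|\geq1}\frac{(\partial^\alpha\phi)\circ a_i}{\alpha!}\,x^\alpha\in D\ser{x}^n.
\]
Evaluating the coefficients at $b\in T$, we get a real series $\Psi_i(b)$ with $\Psi_i(b)^*=\phi^*_{a_i(b)}$. We denote by $N$ and $h$ the objects attached to the family $(\Psi_i)$ over $K$, and by $h_b$ the function attached to $(\Psi_i(b))$ over $\R$.

{\bf2.} Let us prove that each $\Psi_i$ is either regular over $K$ or such that $\Psi_i^*$ is one-to-one. A matrix with entries in $D$ keeps its rank under evaluation outside the zero set of some non-zero element of $D$. This applies to the countably many matrices which Lemma~\ref{lem:jets} attaches to the single series $\Psi_i$. Likewise, $r(\Psi_i(b))=r(\Psi_i)$ as soon as a fixed non-zero coefficient of a non-zero minor of maximal order of the Jacobian matrix does not vanish at $b$.

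Since $\dim T\geq1$, Baire's theorem provides $b\in T$ which avoids all these zero sets, as well as the countable exceptional set in $(R)$. By Lemma~\ref{lem:jets}, the quotients by $\ker\Psi_i^*$ and by $\ker\Psi_i(b)^*$ have the same Hilbert--Samuel function. Therefore, $\widehat r(\Psi_i)=\widehat r(\Psi_i(b))$, and one kernel vanishes if and only if the other one does. The assertion follows from $(R)$.

{\bf3.} For a non-zero $f\in D$, let $v_j(f)$ be its order of vanishing at $b_j$, which is finite by (Q1). Then $v_j$ extends to a valuation on $K$. By~\eqref{eq:generic}, Lemma~\ref{lem:PID} applies. We thus obtain a principal ideal domain $\Oc$ with $\R\subseteq D\subseteq\Oc\subseteq K$. Let $V_j$ be the valuation ring of $v_j$, and let $\rho_j\colon V_j\to F_j$ be the projection onto its residue field, which is an extension of $\R$. For $f\in D$ we have $v_j(f-f(b_j))>0$, so that
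\[
\rho_j(f)=f(b_j).
\]

By~{\bf2} and Proposition~\ref{prop:Eis}, there are a non-zero $\delta\in\Oc$ and $G_1,\dots,G_{h(k)}\in N\cap\Oc_\delta\ser{y}$ such that the matrix of the coefficients of the $\pi_kG_\nu$ has a non-zero minor $\mu$ of order $h(k)$. For all but finitely many $j$, we have $v_j(\delta)=v_j(\mu)=0$. For such $j$, \emph{all} the coefficients of the $G_\nu$ lie in $V_j$. Applying $\rho_j$ to the identities $\Psi_i^*G_\nu=0$, we see that the series $\rho_j(G_\nu)\in F_j\ser{y}$ are annihilated by every $\Psi_i(b_j)^*$. Their truncations at degree $k$ are linearly independent, since $\rho_j(\mu)\neq0$. As $h_{b_j}(k)$ may be computed over $F_j$ (Lemma~\ref{lem:jets}), we conclude that
\[
h_{b_j}(k)\geq h(k)\qquad\text{for all but finitely many }j.
\]

{\bf4.} Choose $\ell\geq k$ so that $h(k,\ell)=h(k)$. By Lemma~\ref{lem:jets} and~\eqref{eq:generic}, we have $h_{b_j}(k,\ell)=h(k,\ell)$ for all but finitely many $j$. Together with~{\bf3}, this gives
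\[
h_{b_j}(k,\ell)=h(k)\leq h_{b_j}(k)\leq h_{b_j}(k,\ell)
\]
for large $j$. Consequently, if $\phi^*_{a_i(b_j)}G\in\mf^{\ell+1}$ for every $i$, then $G$ is congruent modulo $\mf^{k+1}$ to an element of $\bigcap_i\ker\phi^*_{a_i(b_j)}=I_{b_j}$. This contradicts the choice of $b_j$ as soon as $\ell_j\geq\ell$.
\end{proof}

\section{Properties $(E)$ and $(C)$}\label{sec:5}

We now pass from formal series to smooth functions. The link between $(Ch)$ and $(C)$ is due to Bierstone and Milman~\cite{BM98} in the analytic case; see~\cite{Biborski} for quasianalytic structures. We give a direct proof of the implication we need, based on Theorem~\ref{teo:finite} and a Mittag-Leffler argument. In the next two statements, $\phi\colon M\to U$ is a proper mapping of class $\Qc$ and $X:=\phi(M)$.

\begin{lem}\label{lem:realize}
Take $b\in X$, $G\in I_b$ and $k\in\N$. Then there is $H\in C^k(U)$ which vanishes on $X$ and whose $k$-jet at $b$ is $\pi_kG$.
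\end{lem}

\begin{proof}
We may assume that $b=0$ and that $U$ contains the closed ball $L$ with centre $0$ and radius $2$. Let $\ell$ be as in Corollary~\ref{cor:bound}. Take $\chi\in C^\infty_c(B(0,2))$ equal to $1$ on $B(0,1)$, and put $\chi_j:=\chi(2^j\,\cdot\,)-\chi(2^{j+1}\,\cdot\,)$ for $j\geq0$. Take $\theta\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on the support of $\chi_0$.

Let $P:=\pi_pG$, with $p\geq\max(k,\ell)$ to be chosen. The $p$-jet of $P\circ\phi$ vanishes on $\phi^{-1}(0)$. By Taylor's formula and (Q2), applied in each coordinate cube, there is $\kappa>0$, independent of $p$, such that
\[
|\partial^\alpha(P\circ\phi)|\leq C_p|\phi|^{\kappa(p+1-\ell)}\quad\text{on }\phi^{-1}(L)
\]
for $|\alpha|\leq\ell$. Hence, $\|(\chi_jP)\circ\phi\|_{C^\ell}\leq C'_p\,2^{j(\ell-\kappa(p+1-\ell))}$. Corollary~\ref{cor:bound} then gives $G_j\in C^k(U)$ which equal $\chi_jP$ on $X$ and satisfy
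\[
\|\theta(2^j\,\cdot\,)G_j\|_{C^k}\leq C''_p\,2^{j(k+\ell-\kappa(p+1-\ell))}.
\]
If $p$ is large, $S:=\sum_j\theta(2^j\,\cdot\,)G_j$ converges in $C^k(U)$. Each term vanishes near $0$, so that the $k$-jet of $S$ at $0$ vanishes. In addition, $S=\chi P$ on $X\setminus\{0\}$, and also at $0$ since $P(0)=0$. We may then take $H:=\chi P-S$.
\end{proof}

\begin{prop}\label{prop:ML}
Assume that $\phi$ satisfies $(Ch)$, and let $B$ be an open ball with $\overline B\subseteq U$. There is an increasing sequence of integers $\ell_k\geq k$ with the following property. If a function $g$ on $X\cap B$ has extensions of class $C^k$ to $B$ for every $k$, then every extension of $g$ of class $C^{\ell_k}$ is a limit in $C^k(B)$ of extensions of class $C^\infty$.
\end{prop}

\begin{proof}
{\bf1.} Choose $\ell_k$ according to $(Ch)$ for $\overline B$ and $k$. Let $J^k$ be the set of the elements of $C^k(B)$ which vanish on $X\cap B$. Let us prove that, for every $k'\geq k$, the closure of $J^{k'}$ in $C^k(B)$ contains $J^{\ell_k}$.

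This closure is an ideal of $C^k(B)$, since the smooth functions are dense. Take $H\in J^{\ell_k}$ and $b\in X\cap B$. Since $H\circ\phi$ vanishes near $\phi^{-1}(b)$, the $\ell_k$-jet of $H$ at $b$ is mapped into $\mf^{\ell_k+1}$ by every $\phi_a^*$, $a\in\phi^{-1}(b)$. By $(Ch)$, the $k$-jet of $H$ at $b$ lies in $\pi_kI_b$. By Lemma~\ref{lem:realize}, it is the $k$-jet of an element of $J^{k'}$. The same conclusion is obvious for $b\in B\setminus X$, so that Theorem~\ref{teo:Whitney} applies.

{\bf2.} Let $G_k\in C^{\ell_k}(B)$ extend $g$. Take $\varepsilon>0$ and an exhaustion $(B_j)_{j\geq k}$ of $B$ by closed balls, where $B_k$ is arbitrary. Suppose that an extension $G_j\in C^{\ell_j}(B)$ has been chosen, and take any extension $G'\in C^{\ell_{j+1}}(B)$. Then $G_j-G'\in J^{\ell_j}$. By~{\bf1}, there is $H\in J^{\ell_{j+1}}$ such that $G_{j+1}:=G'+H$ satisfies
\[
\|G_{j+1}-G_j\|_{C^j(B_j)}<2^{-j}\varepsilon.
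\]
For every $q\geq k$, the sequence $(G_j)_{j\geq q}$ converges in $C^q(B)$. Its limit is a smooth extension of $g$, at distance at most $2\varepsilon$ from $G_k$ in $C^k(B_k)$.
\end{proof}

\begin{teo}\label{teo:main}
Let $X$ be a closed subset of $U$. Assume that every point of $U$ has an open neighbourhood $U'$ such that $X\cap U'$ is the image of a proper mapping $\phi\colon M\to U'$ of class $\Qc$ which satisfies $(R)$. Then $X$ satisfies properties $(E)$ and $(C)$. In addition, for $b\in X\cap U'$, the ideal $I_b$ consists of the Taylor series at $b$ of the elements of $C^\infty(U)$ which vanish on $X$.
\end{teo}

\begin{proof}
Property $(E)$ follows from Theorem~\ref{teo:Ch} and Proposition~\ref{prop:ML}, by means of a partition of unity.

Next, let $\psi$ be a proper mapping of class $\Qc$ into $U$ with image $X$, and let $f$ be smooth and formally composite with $\psi$. Then $f=g\circ\psi$ for a unique function $g$ on $X$. By Theorem~\ref{teo:finite} and a partition of unity, $g$ extends to an element of $C^k(U)$ for every $k$. By $(E)$, $f\in\psi^*C^\infty(U)$. The formally composite functions form a closed subspace, as in the proof of Corollary~\ref{cor:bound}, whence $(C)$.

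Finally, by Borel's lemma the Taylor series in the statement form an ideal $I'\subseteq I_b$. By Lemma~\ref{lem:realize}, every element of $\pi_kI_b$ is the $k$-jet at $b$ of a function of class $C^{\ell_k}$ which vanishes on $X\cap U'$. By Proposition~\ref{prop:ML} with $g=0$, it lies in the closure of the finite-dimensional space $\pi_kI'$. Thus $\pi_kI'=\pi_kI_b$ for every $k$, and $I'=I_b$ by Krull's theorem.
\end{proof}

\section{Examples: Semi-Quasianalytic Sets}\label{sec:6}

In this section we show that Theorem~\ref{teo:main} applies to every closed semi-quasianalytic set, in particular to the zero sets of the functions of class $\Qc$. We begin with a weak form of stratification.

\begin{lem}\label{lem:strata}
Let $L$ be a closed ball contained in an open set $W$, and let $X$ be a subset of $W$ defined by sign conditions on $f_1,\dots,f_s\in\Qc(W)$. Then $X\cap L$ is a finite union of definable sets $S$ of the following kind. There are $g=(g_1,\dots,g_c)\in\Qc(W)^c$ and a minor $\Lambda$ of order $c$ of the Jacobian matrix of $g$ ($\Lambda=1$ if $c=0$) such that $S$ is open in the manifold $V:=\{g=0,\ \Lambda\neq0\}$.
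\end{lem}

\begin{proof}
Write $L=\{f_0\geq0\}$, with $f_0$ a polynomial. By (Q3), the zero sets in $L$ of the subsets of $\Qc(W)$ are the closed sets of a Noetherian topology, and they are definable. We prove the assertion for $X\cap Y$ by Noetherian induction on such a closed set $Y$. We may assume that $Y$ is irreducible, so that the ideal $\pf$ of the elements of $\Qc(W)$ vanishing on $Y$ is prime.

Take $g_1,\dots,g_c\in\pf$ with a Jacobian minor $\Lambda\notin\pf$ of order $c$, with $c$ as large as possible. Say that $\Lambda$ is taken with respect to $y_1,\dots,y_c$. The vector fields
\[
\xi_if:=\det\frac{\partial(g_1,\dots,g_c,f)}{\partial(y_1,\dots,y_c,y_i)}\qquad(i=c+1,\dots,n)
\]
are tangent to $V$ and form a frame thereon. By the maximality of $c$, they map $\pf$ into itself. Therefore, the restriction to $V$ of every element of $\pf$ is flat at each point of $Y\cap V$. By (Q1), it vanishes on every component of $V$ which meets $Y$.

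Let $\delta\notin\pf$ be the product of $\Lambda$ and of those among $f_0,\dots,f_s$ which do not belong to $\pf$. At a point of $Y$ where $\delta\neq0$, either $f_0\in\pf$ or $f_0>0$. Hence, a neighbourhood of that point in $V$ lies in $L$, and therefore in $Y$. Thus $Y\cap\{\delta\neq0\}$ is open in $V$, and every $f_i$ has locally constant sign on it. It follows that $X\cap Y\cap\{\delta\neq0\}$ is open in $V$. The inductive hypothesis applies to $Y\cap\{\delta=0\}$.
\end{proof}

\begin{teo}\label{teo:semi}
Every closed semi-quasianalytic subset $X$ of $U$ satisfies properties $(E)$ and $(C)$.
\end{teo}

\begin{proof}
Let $L$ be a small closed ball in $U$. Since $X$ is closed, $X\cap L$ is the union of the closures of the non-empty sets $S$ given by Lemma~\ref{lem:strata}. Fix one of them, and let $\phi$ be a mapping onto $\overline S$ as in (Q4), with $d=n-c$. Then $g\circ\phi=0$. On the other hand, $\Lambda\circ\phi$ does not vanish identically on any component, because $\overline S\cap\{\Lambda=0\}\subseteq\overline S\setminus S$ has dimension less than $d$.

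Take a point $a$, and let $P:=\ker\phi_a^*$. This prime ideal contains the Taylor series of $g_1,\dots,g_c$ at $\phi(a)$, but not that of $\Lambda$, by (Q1). Since the derivations $\partial/\partial y_i$ map $P^2$ into $P$, these $c$ series are linearly independent in the cotangent space of the regular local ring $\R\ser{y}_P$. Hence, $P$ has height at least $c$. Then $\dim\R\ser{y}/P\leq d$, so that $\phi$ is regular at $a$.

The disjoint union of these mappings, restricted over the interior of $L$, satisfies the assumptions of Theorem~\ref{teo:main}.
\end{proof}

\begin{oss}
Theorem~\ref{teo:semi} does not depend on the second assertion of Theorem~\ref{teo:rank}. Indeed, in the proof of Theorem~\ref{teo:Ch} the Taylor series of $g_1,\dots,g_c$ along $T$ belong to $D\ser{y}$. The Jacobian argument above then shows directly that the prime $\pf_i\overline K\ser{y}$ of Proposition~\ref{prop:Eis} has height at least $c$, so that it equals $P_i$.
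\end{oss}

\section{Examples: Sets of Small Dimension or Codimension}\label{sec:7}

We conclude with sets which need not be semi-quasianalytic. We say that $\phi$ is \emph{finite} at $a$ if the Taylor series of the components of $\phi-\phi(a)$ generate an ideal of finite codimension.

In this case, $\phi$ is regular at $a$. Indeed, $\R\ser{x_1,\dots,x_m}$ is then a finite module over the image of $\phi_a^*$, so that $\widehat r=m$. Differentiating the minimal equation of $x_i$ over this image, we see that a non-zero multiple of $\mathrm{d}x_i$ is a linear combination of the $\mathrm{d}\phi_j$, so that $r=m$. In particular, Theorem~\ref{teo:main} applies to the image of every proper mapping of class $\Qc$ which is finite at every point.

\begin{teo}\label{teo:low}
Let $X$ be a closed sub-quasianalytic subset of $U\subseteq\R^n$ whose local dimension at each of its points is either $\leq2$ or $\geq n-1$. Then $X$ satisfies properties $(E)$ and $(C)$. In particular, if $n\leq4$, this holds for every closed sub-quasianalytic set.
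\end{teo}

\begin{proof}
{\bf1.} Let $B$ be an open ball with $\overline B\subseteq U$, and decompose $X\cap B$ into $C^\infty$ cells. Every point of $X\cap B$ lies in the closure of a cell whose dimension is the local dimension of $X$ at that point. By (Q4) and Theorem~\ref{teo:main}, it will then suffice to prove $(R)$ for a mapping $\phi$ of generic rank $d$ on a compact connected manifold $M$ of dimension $d$, where $d\leq2$ or $d\geq n-1$.

If $d\geq n-1$, then at every point either $\widehat r=r$ or $\widehat r=n$, and in the latter case $\phi_a^*$ is one-to-one. If $d\leq1$, then $\phi$ is finite at every point by (Q1).

{\bf2.} Assume that $d=2$. Then $\phi$ is finite outside its critical set. In each coordinate cube, this set is definable and has dimension at most $1$. It is therefore a finite union of points and of smooth definable curves $C$ such that either $\phi$ is constant on $C$, or some component $\phi_i$ has nowhere vanishing derivative along $C$. The points, and the curves of the first kind, have finite image.

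Near a point of a curve of the second kind, choose coordinates of class $\Qc$ in which $\phi_i=x_1$ and $C=\{x_2=0\}$. Since the generic rank is $2$, (Q1) provides $j$ and $q\geq1$ such that $x_1\mapsto\partial_2^q\phi_j(x_1,0)$ does not vanish identically. This function has isolated zeroes, and $\phi$ is finite at $(x_1,0)$ whenever $x_1$ is not one of them. Hence, the set where $\phi$ is not regular has countable image, whence the result.
\end{proof}

\begin{oss}
If $\Qc$ contains the real analytic functions, Paw\l ucki's three-dimensional subset of $\R^5$~\cite{Pawlucki} shows that the bounds $2$, $n-1$ and $4$ in Theorem~\ref{teo:low} cannot be improved. It also shows that assumption $(R)$ cannot be omitted from Theorems~\ref{teo:Ch} and~\ref{teo:main}.
\end{oss}

\end{document}
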